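\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\{-1,1\}}
\newcommand{\E}{\mathbb E}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}

\title[Riesz inequalities on the cube and the UMD property]{Dimension-free Riesz inequalities on the discrete cube and the UMD property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(W\) be the Walsh number operator. We show that the dimension-free inequality \(\|W^{1/2}f\|_p\lesssim\|\nabla f\|_p\) on the discrete cube, unlike its Gaussian counterpart, does not extend to all UMD spaces. It holds in a Banach function space if and only if the space is UMD, but for each \(q>2\) it fails in a quotient of \(\ell^q\). For the class of spaces with cotype \(q\), the critical power of \(W\) is \(1/q\), independently of \(1<p<\infty\). For spaces with property \((\alpha)\), the converse inequality holds precisely when \(p\geq2\) and the space is UMD with type \(2\). We also prove the endpoint estimate \(\|\nabla f\|_p\lesssim\|W^{1/p}f\|_p\) in every space of type greater than \(p\).
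\end{abstract}

\maketitle

\section{Introduction and main results}

Meyer's inequalities compare the gradient with the square root of the Ornstein--Uhlenbeck operator, with constants that do not depend on the dimension. Pisier \cite{Pisier-Riesz} proved that they hold for functions with values in any UMD space. This paper is concerned with the corresponding problem on the cube \(\D^d\), equipped with its uniform probability measure.

Let \(X\) be a Banach space. For \(f:\D^d\to X\) put
\[
 D_jf(x):=\tfrac12\bigl(f(x)-f(x^j)\bigr),\qquad
 W:=\sum_{j=1}^dD_j,\qquad \nabla f:=(D_jf)_{j=1}^d,
\]
where \(x^j\) is obtained from \(x\) by changing the \(j\)th sign. The gradient takes values in \(\Rad_d(X)\), the space \(X^d\) with norm \((\E\|\sum_jr_jy_j\|^2)^{1/2}\), where the \(r_j\) are independent symmetric signs. Fix \(1<p<\infty\). For \(0<\beta<1\) we consider the \emph{lower} and \emph{upper Riesz inequalities}
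\begin{align}
 \|W^\beta f\|_{L^p(\D^d;X)}&\leq C\|\nabla f\|_{L^p(\D^d;\Rad_d(X))},\tag{\(\mathrm L_\beta\)}\\
 \|\nabla f\|_{L^p(\D^d;\Rad_d(X))}&\leq C\|W^\beta f\|_{L^p(\D^d;X)},\tag{\(\mathrm U_\beta\)}
\end{align}
in which \(C\) is required to be independent of \(d\) and \(f\).

For scalar functions, the work of Lust-Piquard \cite{LP} gives \((\mathrm L_{1/2})\) for \(1<p<\infty\) and \((\mathrm U_{1/2})\) for \(2\leq p<\infty\); see also \cite{BELP,JMP}, and \cite{Naor} for an application to metric geometry. An example of Lamberton, reported in \cite{LP,BELP}, shows that \((\mathrm U_\beta)\) requires \(\beta\geq1/p\). The scalar endpoint \((\mathrm U_{1/p})\), \(1<p<2\), was proved recently by Jiao, Luo, Zanin and Zhou \cite{JLZZ}.

The proofs in \cite{LP,BELP,JMP} pass through noncommutative \(L^p\)-spaces, and much less is known for general \(X\). The limiting case \(\beta=0\) of the lower inequality is Pisier's inequality with a dimension-free constant. It was obtained for UMD spaces by Naor and Schechtman \cite{NS}, and for all spaces of finite cotype by Ivanisvili, van Handel and Volberg \cite{IVV}. The problem of finding sharp conditions on \(X\) for singular integrals on the cube was taken up by Ivanisvili and Volberg \cite{IV}. The semigroup method of \cite{IVV,IV} gives \((\mathrm L_\beta)\) for \(\beta<1/\max\{p,q\}\) if \(X\) has cotype \(q\), and \((\mathrm U_\beta)\) for \(\beta>1/\min\{p,r\}\) if \(X\) has type \(r\).

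Lamberton's example rules out \((\mathrm U_{1/2})\) for general UMD spaces, but it is no obstruction to \((\mathrm L_{1/2})\). This leaves the question whether the discrete analogue of Pisier's theorem holds for the lower inequality: \emph{does every UMD space satisfy \((\mathrm L_{1/2})\)?} To our knowledge this question has remained open. Our main result, Theorem~\ref{thm:lower}, answers it negatively and determines what is true instead.
\begin{itemize}
\item A Banach function space satisfies \((\mathrm L_{1/2})\) if and only if it is UMD.
\item A space with cotype \(q\) satisfies \((\mathrm L_\beta)\) for all \(\beta<1/q\), whatever the value of \(p\).
\item For each \(q>2\), some quotient of \(\ell^q\) fails \((\mathrm L_\beta)\) for all \(\beta>1/q\) and all \(p\).
\end{itemize}
In particular, no positive exponent \(\beta\) works for all UMD spaces.

Theorem~\ref{thm:upper} treats the upper inequality. It characterises \((\mathrm U_{1/2})\) among spaces with Pisier's property \((\alpha)\), and it extends the endpoint theorem of \cite{JLZZ} to every space of type greater than \(p\). We do not know whether property \((\alpha)\) can be omitted from the first of these statements.

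Our method comes from van Neerven's work on dimension-free \(R\)-sectoriality \cite{Neerven-Stein,Neerven-OU}. There, the Walsh semigroup is realised at all times simultaneously as an average of nested conditional expectations, so that Stein's inequality controls random sums over different times. Averages over coordinate filtrations were combined with Stein's inequality earlier by Eskenazis \cite{Eskenazis}. We represent the \emph{gradient} of the semigroup on the same random filtration, using a variant of the derivative formula of \cite{IVV}. For the lower inequality we also assign each edge of the cube to one of its endpoints. Related devices appear in the scalar theory for \(p<2\) \cite{LP,Dungey,JMP}. In a function space the assignment can be made separately at each point of the underlying measure space. This freedom is lost on passing to a quotient, and our counterexample exploits the loss by means of a symmetrised form of Lamberton's example.

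\smallskip
Section~\ref{sec:prelim} collects the results that we quote. The estimates for the random filtration are proved in Section~\ref{sec:filtration}. They are applied to the lower inequality in Section~\ref{sec:lower} and to the upper inequality in Section~\ref{sec:upper}.

\section{Random sums}\label{sec:prelim}

All Banach spaces are complex and non-zero, and dualities are bilinear. For functions on the cube we write \(\langle f,h\rangle:=\E_x\langle f(x),h(x)\rangle\). The symbols \(r_j,r_j',r_{kj}\) denote independent symmetric signs. Constants implicit in \(\lesssim\) may depend on the Banach space and the exponents, but not on \(d\), on time parameters, or on the number of terms in a sum.

We use the Kahane--Khintchine inequalities, the contraction principle, and symmetrisation of independent centred variables without further comment. We also need the following facts.

\begin{enumerate}[\rm(a)]
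\item\label{f:type} If \(X\) has type \(r>1\), then \(X^*\) has cotype \(r'\), and \(X\) is \(K\)-convex \cite{Pisier-K}. Consequently, \(\Rad_d(X^*)\) norms \(\Rad_d(X)\) up to a constant independent of \(d\). In spaces of finite cotype, Gaussian and Rademacher sums have equivalent norms. See \cite[Chapter~7]{HNVW2}.

\item\label{f:UMD} UMD spaces are reflexive and have non-trivial type. The UMD property passes to duals, to quotients, and, uniformly in \(d\), to \(\Rad_d(X)\). If \(X\) is UMD, the conditional expectations \(\E_k\) of any finite monotone family of \(\sigma\)-algebras satisfy \emph{Stein's inequality}
\[
 \E\Bigl\|\sum_kr_k\E_kf_k\Bigr\|_{L^p(X)}^p\lesssim\E\Bigl\|\sum_kr_kf_k\Bigr\|_{L^p(X)}^p .
\]
See \cite[Chapter~4]{HNVW1}, in particular Theorem~4.2.23. If the Hilbert transform is bounded on \(L^p(\mathbb T;X)\), then \(X\) is UMD \cite{Bourgain}.

\item\label{f:alpha} The space \(X\) has \emph{property \((\alpha)\)} if the \(L^2\)-norms of \(\sum_{k,j}r_kr_j'y_{kj}\) and \(\sum_{k,j}r_{kj}y_{kj}\) are uniformly equivalent. Banach function spaces of finite cotype have this property, and for \(K\)-convex spaces it is self-dual \cite[Section~7.5]{HNVW2}.

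\item\label{f:lattice} The dual of a reflexive Banach function space is its K\"othe dual. A Banach function space of type \(r>1\) is \(s\)-convex for every \(1<s<r\), that is,
\(\|(\sum_j|y_j|^s)^{1/s}\|\lesssim(\sum_j\|y_j\|^s)^{1/s}\). See \cite[Sections~1.b and 1.f]{LT}.

\item\label{f:HJ} For \(1<a<\infty\), independent centred variables \(Z_j\) with values in any Banach space satisfy the Hoffmann-J{\o}rgensen inequality \cite[Theorem~6.20]{LedouxTalagrand}
\[
 \Bigl\|\sum_jZ_j\Bigr\|_{L^a}\leq C_a\Bigl(\Bigl\|\sum_jZ_j\Bigr\|_{L^1}+\bigl\|\max_j\|Z_j\|\bigr\|_{L^a}\Bigr).
\]
\end{enumerate}

\section{The gradient on a random filtration}\label{sec:filtration}

The Walsh monomials \(w_A(x)=\prod_{j\in A}x_j\) satisfy \(D_jw_A=\one_{\{j\in A\}}w_A\) and \(Ww_A=|A|w_A\). Put
\[
 P_t:=e^{-tW},\qquad Q_t:=P_t-P_{2t}.
\]
Negative powers of \(W\) are taken to vanish on constants. Evaluation on Walsh monomials gives, for \(0<\beta<1\),
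\begin{equation}\label{eq:calderon}
 W^{-\beta}=\frac1{\Gamma(\beta)}\int_0^\infty t^\beta(P_t-\E_x)\frac{\dd t}t,\qquad
 W^{-1/2}=c_0\int_0^\infty t^{1/2}P_tQ_t^2\frac{\dd t}t,
\end{equation}
where \(c_0>0\) is an absolute constant.

Let \(u_1,\ldots,u_d\) be independent exponential variables of mean one, and let \(\E_u\) denote expectation with respect to them. For \(t>0\) let \(M_t\) be the operator that averages over the coordinates \(x_j\) with \(u_j\leq t\). For fixed \(u\), the \(M_t\) are the conditional expectations of a decreasing family of \(\sigma\)-algebras. With \(\theta_t:=1-e^{-t}\), define
\begin{equation}\label{eq:xi}
 \xi_j(t):=\frac{\theta_t-\one_{\{u_j\leq t\}}}{\theta_t}=\frac{\one_{\{u_j>t\}}-e^{-t}}{\theta_t}.
\end{equation}
The processes \(\xi_1,\ldots,\xi_d\) are independent and centred. Since \((1-\theta_t)/\theta_t\leq1/t\),
\begin{equation}\label{eq:xi-bounds}
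 \E_u\xi_j(t)^2\leq t^{-1},\qquad
 |\xi_j(t)|\leq\one_{\{u_j>t\}}+t^{-1}\one_{\{u_j\leq t\}}.
\end{equation}
We claim that
\begin{equation}\label{eq:rep}
 P_t=\E_uM_t,\qquad D_jP_t=\E_u\bigl(\xi_j(t)M_t\bigr).
\end{equation}
Indeed, \(M_tw_A=w_A\) on the event that \(u_k>t\) for all \(k\in A\), and \(M_tw_A=0\) otherwise. This event has probability \(e^{-t|A|}\). If \(j\in A\), then \(\xi_j(t)=1\) on it. If \(j\notin A\), then \(\xi_j(t)\) is independent of it and has mean zero.

\subsection{Estimates over lacunary times}

The first identity in \eqref{eq:rep} is the representation used in \cite{Neerven-Stein,Neerven-OU}. It yields the Littlewood--Paley estimates that we need.

\begin{lemma}\label{lem:stein}
Let \(Y\) be UMD and \(1<a<\infty\). Let \(\tau>0\), and put \(t_k:=2^k\tau\) for \(|k|\leq K\). For all \(h:\D^d\to Y\) and every value of \(u\),
\[
 \E_r\Bigl\|\sum_kr_kQ_{t_k}h\Bigr\|_a^a
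 +\E_r\Bigl\|\sum_kr_kM_{t_k}Q_{t_k}h\Bigr\|_a^a\leq C\|h\|_a^a .
\]
The constant depends only on \(a\) and the UMD constant of \(Y\).
\end{lemma}

\begin{proof}
By \eqref{eq:rep}, \(Q_{t_k}h=\E_u(M_{t_k}-M_{t_{k+1}})h\). For fixed \(u\), the functions \((M_{t_k}-M_{t_{k+1}})h\), read in reverse order, are martingale differences whose sum has norm at most \(2\|h\|_a\). The UMD property and Jensen's inequality bound the first term. Stein's inequality bounds the second term by a multiple of the first.
\end{proof}

\subsection{The role of cotype}

\begin{lemma}\label{lem:selectors}
Let \(Y\) have cotype \(q<\infty\), let \(1<a<\infty\), and let \(y\in\Rad_d(Y)\) have norm at most \(\rho\).
\begin{enumerate}[\rm(1)]
\item If \(0<t\leq1\) and \(\max_j\|y_j\|\leq t^{1/q}\rho\), then
\(\|\sum_j\xi_j(t)y_j\|_{L^a}\lesssim t^{1/q-1}\rho\).
\item If \(t\geq1\), then \(\|\sum_j\xi_j(t)y_j\|_{L^a}\lesssim e^{-t/\max\{a,q\}}\rho\).
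\end{enumerate}
\end{lemma}

\begin{proof}
Let \(b\geq q\), and let \(\delta_j\) be independent \(\{0,1\}\)-valued variables of mean \(\theta\in(0,1)\). We first recall the standard estimate
\begin{equation}\label{eq:selectors}
 \Bigl\|\sum_j(\delta_j-\theta)y_j\Bigr\|_{L^b}\leq2\Bigl\|\sum_jr_j\delta_jy_j\Bigr\|_{L^b}\lesssim\theta^{1/b}\rho .
\end{equation}
Put \(N:=\lfloor1/\theta\rfloor\geq1/(2\theta)\). There are pairwise disjoint random sets \(I_1,\ldots,I_N\), each distributed as \(\{j:\delta_j=1\}\). Since \(Y\) has cotype \(b\),
\[
 N\,\E\Bigl\|\sum_jr_j\delta_jy_j\Bigr\|^b
 =\E\sum_{\ell=1}^N\Bigl\|\sum_{j\in I_\ell}r_jy_j\Bigr\|^b
 \lesssim\E\Bigl\|\sum_{\ell=1}^Nr_\ell'\sum_{j\in I_\ell}r_jy_j\Bigr\|^b\lesssim\rho^b .
\]
This proves \eqref{eq:selectors}.

For (2), use the second expression in \eqref{eq:xi} and take \(\theta=e^{-t}\), \(b=\max\{a,q\}\). For (1), take \(\theta=\theta_t\geq t/2\) and \(b=q\). The \(L^1\)-norm of the sum is then \(\lesssim t^{1/q-1}\rho\). By \eqref{eq:xi-bounds} each summand has norm at most \(t^{1/q-1}\rho\), and \ref{f:HJ} gives the result.
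\end{proof}

\subsection{Orienting the edges}

The restriction on \(\max_j\|y_j\|\) in Lemma~\ref{lem:selectors} cannot be dropped when \(a>q\). For gradients, the large terms can be handled by a suitable choice of endpoints.

\begin{proposition}\label{prop:oriented}
Let \(X\) have cotype \(q<\infty\) and let \(1<s<\infty\). There is a \(c>0\) such that, for all \(t>0\), \(f:\D^d\to X\) and \(h:\D^d\to X^*\),
\[
 |\langle WP_tf,h\rangle|\lesssim t^{1/q-1}e^{-ct}\,
 \E_x\Bigl[\|\nabla f(x)\|\bigl(\E_u\|M_th(x)\|^s\bigr)^{1/s}\Bigr].
\]
\end{proposition}

\begin{proof}
Write \(m(x):=(\E_u\|M_th(x)\|^s)^{1/s}\). By \eqref{eq:rep} and H\"older's inequality, \(\|P_th(x)\|\leq m(x)\) and
\begin{equation}\label{eq:holder}
 \Bigl|\sum_j\langle y_j,D_jP_th(x)\rangle\Bigr|\leq m(x)\Bigl\|\sum_j\xi_j(t)y_j\Bigr\|_{L^{s'}},\qquad y\in X^d .
\end{equation}
Since the \(D_j\) are symmetric projections,
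\begin{equation}\label{eq:form}
 \langle WP_tf,h\rangle=\sum_j\E_x\langle D_jf(x),D_jP_th(x)\rangle .
\end{equation}
For \(t\geq1\) the assertion follows from Lemma~\ref{lem:selectors}(2), for any \(0<c<1/\max\{s',q\}\).

Let \(t\leq1\). Put \(\sigma_j(x):=2\), \(1\) or \(0\), according as \(m(x^j)\) is smaller than, equal to, or larger than \(m(x)\). Then \(\sigma_j(x)+\sigma_j(x^j)=2\). The \(j\)th integrand in \eqref{eq:form} is invariant under \(x\mapsto x^j\), so multiplying it by \(\sigma_j(x)\) does not change its mean.

Fix \(x\), and put \(y_j:=\sigma_j(x)D_jf(x)\) and \(\rho:=2\|\nabla f(x)\|\). Then \(y\) has norm at most \(\rho\). If \(y_j\neq0\), then
\[
 \|D_jP_th(x)\|\leq\tfrac12\bigl(m(x)+m(x^j)\bigr)\leq m(x).
\]
We may assume \(\rho>0\). Let \(J:=\{j:\|y_j\|>t^{1/q}\rho\}\). Cotype \(q\) gives
\[
 \sum_{j\in J}|\langle y_j,D_jP_th(x)\rangle|
 \leq m(x)(t^{1/q}\rho)^{1-q}\sum_j\|y_j\|^q\lesssim t^{1/q-1}\rho\,m(x).
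\]
The sum over \(j\notin J\) satisfies the same bound by \eqref{eq:holder} and Lemma~\ref{lem:selectors}(1). Averaging over \(x\) completes the proof.
\end{proof}

\section{The lower Riesz inequality}\label{sec:lower}

\begin{theorem}[The lower inequality and the UMD property]\label{thm:lower}
Let \(1<p<\infty\).
\begin{enumerate}[\rm(1)]
\item A Banach function space satisfies \((\mathrm L_{1/2})\) if and only if it is UMD.
\item A Banach space with cotype \(q<\infty\) satisfies \((\mathrm L_\beta)\) for all \(0<\beta<1/q\).
\item For each \(2<q<\infty\) there is a quotient \(X\) of \(\ell^q\), not depending on \(p\), which fails \((\mathrm L_\beta)\) for all \(1/q<\beta<1\). This space is UMD and has type \(2\), cotype \(q\), and property \((\alpha)\).
\end{enumerate}
\end{theorem}

We begin with the counterexample.

\subsection{Proof of {\rm(3)}}

\begin{proof}[Proof of {\rm(3)}]
\emph{Step 1: The space and the function.} Fix \(n\geq2\), and put \(d:=n^2\) and \(N:=\binom dn\). A subcube of codimension \(k\) is a subset of \(\D^d\) obtained by prescribing \(k\) coordinates. Let \(\mathscr C\) be the set of subcubes of codimension \(n\). Every point lies in exactly \(N\) of them.

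Let \(X_n\) be the linear span of the functions \(\one_C\), \(C\in\mathscr C\), with the norm
\[
 \|\phi\|_{X_n}:=\inf\Bigl\{\|c\|_{\ell^q(\mathscr C)}:\ \phi=\sum_{C\in\mathscr C}c_C\one_C\Bigr\}.
\]
This is a quotient of \(\ell^q(\mathscr C)\). By H\"older's inequality,
\begin{equation}\label{eq:evaluation}
 |\phi(y)|\leq N^{1/q'}\|\phi\|_{X_n},\qquad y\in\D^d .
\end{equation}
Define \(f:\D^d\to X_n\) by
\[
 f(x):=\sum_{C\in\mathscr C,\ x\in C}\one_C .
\]

\smallskip
\emph{Step 2: A lower bound for \(W^\beta f\).} We have
\[
 f(x)(y)=\sum_{|J|=n}\prod_{j\in J}\frac{1+x_jy_j}2
 =2^{-n}\sum_{|J|=n}\sum_{A\subseteq J}w_A(x)w_A(y).
\]
At least half of the subsets of \(J\) have at least \(n/2\) elements. Therefore
\[
 (W^\beta f(x))(x)=2^{-n}\sum_{|J|=n}\sum_{A\subseteq J}|A|^\beta\geq\tfrac14n^\beta N,
\]
and \eqref{eq:evaluation} gives
\begin{equation}\label{eq:example-lower}
 \|W^\beta f(x)\|_{X_n}\geq\tfrac14n^\beta N^{1/q},\qquad x\in\D^d .
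\end{equation}

\smallskip
\emph{Step 3: An upper bound for \(\nabla f\).} Fix \(x\). Let \(\mathscr B_j\) be the set of subcubes of codimension \(n-1\) which contain \(x\) and do not prescribe the \(j\)th coordinate. Put
\[
 b_j:=\sum_{B\in\mathscr B_j}\one_B,\qquad
 g_j:=\sum_{B\in\mathscr B_j}\one_{B\cap\{y:\,y_j=-x_j\}} .
\]
In the difference \(f(x)-f(x^j)\), the subcubes which do not prescribe the \(j\)th coordinate cancel. The remaining ones contribute \(b_j-g_j\) to \(f(x)\) and \(g_j\) to \(f(x^j)\). Hence
\[
 D_jf(x)=\tfrac12b_j-g_j .
\]

For each subcube occurring in \(g_j\), the \(j\)th coordinate is the only one whose prescribed value differs from that of \(x\). Different indices \(j\) therefore involve different members of \(\mathscr C\). Their total number is \(d\binom{d-1}{n-1}=nN\), so
\[
 \|(g_j)_j\|_{\Rad_d(X_n)}\leq(nN)^{1/q}.
\]

To estimate \((b_j)_j\) we use the freedom in the choice of coefficients. A subcube \(B\) of codimension \(n-1\) can be halved along any of its \(d-n+1\) free coordinates. Averaging over these choices gives
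\[
 \one_B=\frac1{d-n+1}\sum_{C\in\mathscr C,\ C\subseteq B}\one_C .
\]
Each \(C\in\mathscr C\) lies in exactly \(n\) subcubes of codimension \(n-1\). Consequently,
\[
 b_j=\sum_{C\in\mathscr C}a_{j,C}\one_C,\qquad 0\leq a_{j,C}\leq\frac n{d-n+1}\leq\frac2n .
\]
Moreover, \(a_{j,C}=0\) unless \(x\) violates at most one of the conditions defining \(C\). There are \((n+1)N\) such subcubes. For each of them, \(\sum_ja_{j,C}^2\leq4d/n^2=4\). Khintchine's inequality now gives
\[
 \|(b_j)_j\|_{\Rad_d(X_n)}
 \leq\Bigl(\sum_{C}\E\Bigl|\sum_jr_ja_{j,C}\Bigr|^q\Bigr)^{1/q}
 \leq2\sqrt q\,\bigl((n+1)N\bigr)^{1/q}.
\]
We conclude that
\begin{equation}\label{eq:example-upper}
 \|\nabla f(x)\|_{\Rad_d(X_n)}\leq(1+\sqrt q)(n+1)^{1/q}N^{1/q},\qquad x\in\D^d .
\end{equation}

\smallskip
\emph{Step 4: Conclusion.} The \(\ell^q\)-sum \(X\) of the spaces \(X_n\), \(n\geq2\), is a quotient of \(\ell^q\). By \eqref{eq:example-lower} and \eqref{eq:example-upper}, the validity of \((\mathrm L_\beta)\) in \(X\) implies \(n^\beta\lesssim n^{1/q}\) for all \(n\), and hence \(\beta\leq1/q\).

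The UMD property and type \(2\) pass from \(\ell^q\) to \(X\). The dual of \(X\) is a subspace of \(\ell^{q'}\), so it has type \(q'\) and property \((\alpha)\). By \ref{f:type} and \ref{f:alpha}, \(X\) has cotype \(q\) and property \((\alpha)\).
\end{proof}

\subsection{Proof of {\rm(2)}}

\begin{proof}[Proof of {\rm(2)}]
Apply Proposition~\ref{prop:oriented} with \(s=p'\). Since each \(M_t\) is contractive on \(L^{p'}(\D^d;X^*)\), H\"older's inequality and duality give
\[
 \|WP_tf\|_p\lesssim t^{1/q-1}e^{-ct}\|\nabla f\|_p .
\]
By \eqref{eq:calderon}, \(\Gamma(1-\beta)W^\beta f=\int_0^\infty t^{-\beta}WP_tf\dd t\). The function \(t^{-\beta+1/q-1}e^{-ct}\) is integrable when \(\beta<1/q\).
\end{proof}

\subsection{Proof of {\rm(1)}}

The necessity of UMD does not involve the lattice structure.

\begin{lemma}\label{lem:necessity}
A Banach space which satisfies \((\mathrm L_{1/2})\) or \((\mathrm U_{1/2})\) is UMD.
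\end{lemma}

\begin{proof}
Put \(S(x):=\sum_jx_j\) and \(e_a:=e^{iaS}\) for \(0<|a|<1\). Then
\begin{equation}\label{eq:De}
 D_je_a=(\sin^2a+ix_j\sin a\cos a)e_a .
\end{equation}
With \(\lambda:=d\sin^2a\), Khintchine's inequality gives \(\|(W-\lambda)e_a\|_p\lesssim\lambda^{1/2}\). From
\[
 P_te_a-e^{-\lambda t}e_a=-\int_0^te^{-\lambda(t-v)}P_v(W-\lambda)e_a\dd v
\]
we obtain \(\|P_te_a-e^{-\lambda t}e_a\|_p\lesssim\lambda^{1/2}\min\{t,1/\lambda\}\). The formula \(z^{1/2}=(2\sqrt\pi)^{-1}\int_0^\infty(1-e^{-tz})t^{-3/2}\dd t\) then shows that
\begin{equation}\label{eq:approx}
 \|(W^{1/2}-\lambda^{1/2})e_a\|_p\lesssim1 .
\end{equation}

Fix an \(X\)-valued trigonometric polynomial \(F(\theta)=\sum_{k\neq0}e^{ik\theta}y_k\). Let \(H\) be the Hilbert transform on \(\mathbb T\), so that \(HF'(\theta)=\sum_k|k|e^{ik\theta}y_k\). Put \(\eta:=d^{-1/4}\) and \(f:=F(\eta S)\). As \(d\to\infty\), we have \(\eta\to0\) and \(\eta\sqrt d\to\infty\). By \eqref{eq:approx},
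\[
 (\eta\sqrt d)^{-1}\|W^{1/2}f\|_p=\|(HF')(\eta S)\|_p+o(1).
\]
By \eqref{eq:De}, \(D_jf=\eta x_jF'(\eta S)+\sum_kc_{jk}y_k\), where the scalar functions \(c_{jk}\) are uniformly \(O(\eta^2)\). The last terms contribute \(O(\eta^2\sqrt d)\) to the norm in \(\Rad_d(X)\). Hence
\[
 (\eta\sqrt d)^{-1}\|\nabla f\|_p=\|F'(\eta S)\|_p+o(1).
\]
For each integer \(k\neq0\) we have \(\E_xe^{ik\eta S}=\cos^d(k\eta)\to0\). Thus \(\eta S\) modulo \(2\pi\) converges in distribution to Haar measure, and the two expressions converge to the \(L^p(\mathbb T;X)\)-norms of \(HF'\) and \(F'\). Every mean-zero trigonometric polynomial is of the form \(F'\), and \(H^2=-I\) on these polynomials. Either Riesz inequality therefore implies that \(H\) is bounded, and \ref{f:UMD} applies.
\end{proof}

\begin{proof}[Proof of {\rm(1)}]
It remains to prove \((\mathrm L_{1/2})\) for a UMD Banach function space \(X\). By \ref{f:UMD} and \ref{f:lattice}, \(X^*\) is \(s\)-convex for some \(1<s\leq\min\{2,p'\}\). By Minkowski's inequality, so is \(Z:=L^{p'}(\D^d;X^*)\).

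Let \(f:\D^d\to X\) and \(h\in Z\). Writing \(t_k:=2^k\tau\), we obtain from \eqref{eq:calderon} that
\[
 \langle W^{1/2}f,h\rangle=c_0\int_1^2\sum_{k\in\mathbb Z}t_k^{1/2}\langle WP_{t_k}Q_{t_k}f,Q_{t_k}h\rangle\frac{\dd\tau}\tau .
\]
It suffices to bound the sum over \(|k|\leq K\) by a multiple of \(\|\nabla f\|_p\|h\|_Z\), uniformly in \(K\) and \(\tau\).

We apply Proposition~\ref{prop:oriented} for scalar functions, with \(q=2\), at almost every point of the measure space underlying \(X\). Next we use the Cauchy--Schwarz inequality in \(k\), and then integrate. This bounds the sum by a multiple of \(\|\Phi\|_{L^p(\D^d;X)}\|\Psi\|_Z\), where
\[
 \Phi:=\Bigl(\sum_{k,j}|Q_{t_k}D_jf|^2\Bigr)^{1/2},\qquad
 \Psi:=\Bigl(\sum_k\bigl(\E_u|M_{t_k}Q_{t_k}h|^s\bigr)^{2/s}\Bigr)^{1/2}.
\]

The Kahane--Khintchine inequalities, applied pointwise, give
\(\Phi\lesssim\E|\sum_{k,j}r_kr_j'Q_{t_k}D_jf|\). Lemma~\ref{lem:stein} with \(Y=\Rad_d(X)\) therefore yields
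\[
 \|\Phi\|_{L^p(\D^d;X)}\lesssim\E_r\Bigl\|\sum_kr_kQ_{t_k}\nabla f\Bigr\|_p\lesssim\|\nabla f\|_p .
\]
Since \(s\leq2\), the inequalities of Minkowski and Khintchine give, pointwise,
\[
 \Psi\leq\Bigl(\E_u\Bigl(\sum_k|M_{t_k}Q_{t_k}h|^2\Bigr)^{s/2}\Bigr)^{1/s}
 \lesssim\Bigl(\E_u\E_r\Bigl|\sum_kr_kM_{t_k}Q_{t_k}h\Bigr|^s\Bigr)^{1/s}.
\]
The expectations here are finite convex combinations. By the \(s\)-convexity of \(Z\) and Lemma~\ref{lem:stein} with \(Y=X^*\),
\[
 \|\Psi\|_Z\lesssim\Bigl(\E_u\E_r\Bigl\|\sum_kr_kM_{t_k}Q_{t_k}h\Bigr\|_Z^s\Bigr)^{1/s}\lesssim\|h\|_Z .\qedhere
\]
\end{proof}

\section{The upper Riesz inequality}\label{sec:upper}

\begin{theorem}[The upper inequality and type]\label{thm:upper}
Let \(X\) be a Banach space and let \(1<p<\infty\).
\begin{enumerate}[\rm(1)]
\item If \(X\) satisfies \((\mathrm U_\beta)\), then \(\beta\geq1/p\). If \(X\) satisfies \((\mathrm U_{1/2})\), then \(p\geq2\) and \(X\) is a UMD space with type \(2\).
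\item If \(p\geq2\) and \(X\) is a UMD space with type \(2\) and property \((\alpha)\), then \(X\) satisfies \((\mathrm U_{1/2})\).
\item If \(X\) has type \(r\) for some \(p<r\leq2\), then \(X\) satisfies \((\mathrm U_{1/p})\).
\end{enumerate}
\end{theorem}

The first assertion of (1) is Lamberton's. We include it because the same test function gives type \(2\).

\subsection{Proof of {\rm(1)}}

\begin{proof}[Proof of {\rm(1)}]
Let \(d=2^m\geq2\) and index the coordinates by the group \(G=(\mathbb Z/2\mathbb Z)^m\). The map \(\pi(x):=\sum_{j:\,x_j=-1}j\) is uniformly distributed on \(G\) and satisfies \(\pi(x^j)=\pi(x)+j\). Given \((y_j)_{j\in G}\) in \(X\), put \(f(x):=y_{\pi(x)}\). Then
\[
 D_jf(x)=\tfrac12(y_{\pi(x)}-y_{\pi(x)+j}),\qquad W^\beta f=(d/2)^\beta(f-\E_xf).
\]
If one \(y_j\) is a unit vector and the others vanish, then \(\|\nabla f(x)\|\geq1/2\) for all \(x\), whereas \(\|W^\beta f\|_p\leq2d^{\beta-1/p}\). Hence \((\mathrm U_\beta)\) implies \(\beta\geq1/p\).

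Assume \((\mathrm U_{1/2})\). By Lemma~\ref{lem:necessity}, \(X\) is UMD. The two identities above also give
\begin{equation}\label{eq:equal-norm}
 \|y\|_{\Rad_d(X)}\lesssim\sqrt d\,\max_j\|y_j\| .
\end{equation}
Adding zero vectors extends this to all \(d\). The passage to type \(2\) is classical. Given non-zero \(z_1,\ldots,z_L\in X\) and \(R>0\), put \(n_\ell:=\lceil R\|z_\ell\|^2\rceil\), and let \(y\) consist of \(n_\ell\) copies of \(n_\ell^{-1/2}z_\ell\) for each \(\ell\). Then \(\sum_jr_jy_j=\sum_\ell\zeta_\ell z_\ell\), where the \(\zeta_\ell\) are independent and symmetric, with \(\E|\zeta_\ell|\gtrsim1\). Jensen's inequality, the contraction principle and \eqref{eq:equal-norm} give
\(\|z\|_{\Rad_L(X)}\lesssim(R^{-1}\sum_\ell n_\ell)^{1/2}\). Letting \(R\to\infty\) proves that \(X\) has type \(2\).
\end{proof}

\subsection{Proof of {\rm(2)}}

\begin{proof}[Proof of {\rm(2)}]
The space \(Y:=X^*\) is UMD and has cotype \(2\) and property \((\alpha)\).

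\smallskip
\emph{Step 1: Removing random weights.} Let \(\eta_\nu\) be finitely many real simple functions of \(u\), not necessarily independent, with \(\E_u\eta_\nu^2\leq1\). We claim that
\begin{equation}\label{eq:weights}
 \E_u\E_r\Bigl\|\sum_\nu r_\nu\eta_\nu y_\nu\Bigr\|^2\lesssim\E_r\Bigl\|\sum_\nu r_\nu y_\nu\Bigr\|^2,\qquad y_\nu\in Y .
\end{equation}
Suppose that \((\eta_\nu)_\nu\) takes the value \((a_{\ell\nu})_\nu\) with probability \(\mu_\ell\). With independent standard Gaussian variables \(\gamma_{\ell\nu}\), put \(G_\ell:=\mu_\ell^{1/2}\sum_\nu\gamma_{\ell\nu}a_{\ell\nu}y_\nu\). The \(G_\ell\) are independent and symmetric. By \ref{f:type} and cotype \(2\), the left-hand side of \eqref{eq:weights} is
\[
 \lesssim\sum_\ell\E\|G_\ell\|^2\lesssim\E\Bigl\|\sum_\ell G_\ell\Bigr\|^2
 =\E\Bigl\|\sum_\nu\gamma_\nu\|\eta_\nu\|_{L^2}\,y_\nu\Bigr\|^2 .
\]
The contraction principle and \ref{f:type} prove the claim.

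Let \(t_k=2^k\tau\) for \(|k|\leq K\), and put \(\eta_{kj}:=t_k^{1/2}\xi_j(t_k)\). The vectors \((\eta_{kj})_k\), \(1\leq j\leq d\), are independent and centred, and \(\E_u\eta_{kj}^2\leq1\) by \eqref{eq:xi-bounds}. We symmetrise in \(j\), replace \(r_kr_j'\) by \(r_{kj}\) using property \((\alpha)\), apply \eqref{eq:weights}, and use property \((\alpha)\) again. This gives
\begin{equation}\label{eq:double}
 \E_u\E_r\Bigl\|\sum_{k,j}r_k\eta_{kj}y_{kj}\Bigr\|^2\lesssim\E_r\E_{r'}\Bigl\|\sum_{k,j}r_kr_j'y_{kj}\Bigr\|^2 .
\end{equation}

\smallskip
\emph{Step 2: Duality.} Put \(h:=W^{1/2}f\) and let \(g:\D^d\to\Rad_d(Y)\). By \eqref{eq:calderon},
\[
 \langle\nabla f,g\rangle=c_0\int_1^2\sum_{k\in\mathbb Z}\sum_jt_k^{1/2}\langle D_jP_{t_k}Q_{t_k}h,Q_{t_k}g_j\rangle\frac{\dd\tau}\tau .
\]
By \eqref{eq:rep}, the part of the sum with \(|k|\leq K\) equals
\[
 \E_u\E_r\Bigl\langle\sum_kr_kM_{t_k}Q_{t_k}h,\ \sum_{k,j}r_k\eta_{kj}Q_{t_k}g_j\Bigr\rangle .
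\]
We apply H\"older's inequality in \((u,r,x)\). The \(L^p\)-norm of the first entry is \(\lesssim\|h\|_p\) by Lemma~\ref{lem:stein}. Since \(p'\leq2\), we may use \eqref{eq:double} at each \(x\), followed by the Kahane--Khintchine inequality. Thus the \(L^{p'}\)-norm of the second entry is
\[
 \lesssim\Bigl(\E_r\Bigl\|\sum_kr_kQ_{t_k}g\Bigr\|_{p'}^{p'}\Bigr)^{1/p'}\lesssim\|g\|_{p'},
\]
by Lemma~\ref{lem:stein} in \(\Rad_d(Y)\). Hence \(|\langle\nabla f,g\rangle|\lesssim\|h\|_p\|g\|_{p'}\), and \ref{f:type} gives \((\mathrm U_{1/2})\).
\end{proof}

\subsection{Proof of {\rm(3)}}

Here \(X\) need not be UMD. We use positivity to reduce the critical part of the estimate to the following scalar lemma, in which the random filtration enters through Doob's inequality.

\begin{lemma}\label{lem:scalar}
Let \(1<p<2\) and \(0<\tau\leq1\). For \(F:\D^d\to\mathbb R\) and \(v:\D^d\to\mathbb R^d\),
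\[
 \Bigl|\int_0^\tau t^{1/p}\langle\nabla P_tF,v\rangle\frac{\dd t}t\Bigr|\lesssim\|F\|_p\,N_\tau(v),
\]
where \(N_\tau(v):=\|v\|_{L^{p'}(\ell^{p'})}+\tau^{1/p-1/2}\|v\|_{L^{p'}(\ell^2)}\).
\end{lemma}

\begin{proof}
\emph{Step 1: Inserting \(Q_t\).} Put \(a(t):=\langle\nabla P_tF,v\rangle\). For \(t\leq3\), \eqref{eq:xi-bounds} gives \(\E_u|\xi_j(t)|^{p'}\lesssim t^{1-p'}\). By \eqref{eq:rep}, H\"older's inequality and \ref{f:HJ},
\[
 |a(t)|\lesssim\|F\|_p\bigl(t^{-1/2}\|v\|_{L^{p'}(\ell^2)}+t^{-1/p}\|v\|_{L^{p'}(\ell^{p'})}\bigr).
\]
Hence \(\int_\tau^{3\tau}t^{1/p}|a(t)|\dd t/t\lesssim\|F\|_pN_\tau(v)\). By a change of variables, the quantity
\[
 I:=\int_0^\tau t^{1/p}\bigl(a(2t)-a(3t)\bigr)\frac{\dd t}t
\]
differs from \((2^{-1/p}-3^{-1/p})\int_0^\tau t^{1/p}a(t)\dd t/t\) by at most twice this integral. It therefore suffices to estimate \(I\).

Let \(E:=L^1((0,\tau),\dd t/t)\). For fixed \(x\), the functions
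\[
 Z_j(t):=t^{1/p}\xi_j(t)Q_tv_j(x)
\]
define independent, centred, bounded \(E\)-valued random variables. Since \(a(2t)-a(3t)=\langle\nabla P_tF,Q_tv\rangle\), formula \eqref{eq:rep} and Doob's inequality give
\begin{equation}\label{eq:doob}
 |I|\leq\E_u\E_x\Bigl[\sup_t|M_tF|\,\Bigl\|\sum_jZ_j\Bigr\|_E\Bigr]
 \lesssim\|F\|_p\Bigl(\E_x\E_u\Bigl\|\sum_jZ_j\Bigr\|_E^{p'}\Bigr)^{1/p'}.
\end{equation}

\smallskip
\emph{Step 2: The sum of the \(Z_j\).} We apply \ref{f:HJ} at each \(x\). For the first moment, \eqref{eq:xi-bounds} gives
\[
 \E_u\Bigl\|\sum_jZ_j\Bigr\|_E\leq\int_0^\tau t^{1/p-1/2}\|Q_tv(x)\|_{\ell^2}\frac{\dd t}t .
\]
As \(p<2\), the \(L^{p'}\)-norm of this function of \(x\) is \(\lesssim\tau^{1/p-1/2}\|v\|_{L^{p'}(\ell^2)}\).

For the maximum, write \(\phi_j(t):=|Q_tv_j(x)|\). By \eqref{eq:xi-bounds},
\[
 \|Z_j\|_E\leq\int_0^1t^{1/p}\phi_j(t)\frac{\dd t}t+\int_{u_j}^\infty t^{-1/p'}\phi_j(t)\frac{\dd t}t .
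\]
The density of \(u_j\) is at most one. H\"older's inequality for the first term and Hardy's inequality for the second give
\[
 \E_u\|Z_j\|_E^{p'}\lesssim\int_0^\infty|Q_tv_j(x)|^{p'}\frac{\dd t}t .
\]
The map \(\psi\mapsto(Q_t\psi)_{t>0}\) is bounded from \(L^b\) to \(L^b(\dd t/t;L^b)\), uniformly in \(d\). For \(b=2\) this follows from the Walsh expansion, for \(b=\infty\) it is trivial, and for \(b=p'\) it follows by interpolation. Thus
\[
 \E_x\E_u\max_j\|Z_j\|_E^{p'}\lesssim\sum_j\|v_j\|_{p'}^{p'} .
\]
Substitution of these two estimates in \eqref{eq:doob} completes the proof.
\end{proof}

\begin{proof}[Proof of {\rm(3)}]
The space \(X^*\) has cotype \(q:=r'<p'\). Put \(h:=W^{1/p}f\), let \(g:\D^d\to\Rad_d(X^*)\), and write \(\rho(x):=\|g(x)\|\). By \ref{f:type} and \eqref{eq:calderon}, we must bound
\begin{equation}\label{eq:target}
 \int_0^\infty t^{1/p}\,\E_x\sum_j\langle D_jP_th(x),g_j(x)\rangle\frac{\dd t}t
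\end{equation}
by a multiple of \(\|h\|_p\|\rho\|_{p'}\).

By \eqref{eq:rep}, H\"older's inequality and Lemma~\ref{lem:selectors}(2) with \(a=p'\), the range \(t\geq1\) contributes at most such a multiple. For \(t<1\), consider first the indices with \(\|g_j(x)\|\leq t^{1/q}\rho(x)\). In the same way, Lemma~\ref{lem:selectors}(1) bounds their contribution by a multiple of
\[
 \|h\|_p\|\rho\|_{p'}\int_0^1t^{1/p-1/r}\frac{\dd t}t .
\]
The integral is finite because \(p<r\).

To treat the other indices, note that \(\|g_j(x)\|\leq\rho(x)\), and put
\[
 J_\ell(x):=\{j:\ 2^{-\ell-1}\rho(x)<\|g_j(x)\|\leq2^{-\ell}\rho(x)\},\qquad\tau_\ell:=2^{-\ell q},\qquad\ell\geq0 .
\]
Cotype \(q\) gives \(|J_\ell(x)|\lesssim1/\tau_\ell\). If \(j\in J_\ell(x)\) and \(\|g_j(x)\|>t^{1/q}\rho(x)\), then \(t<\tau_\ell\). With \(F(x):=\|h(x)\|\), positivity of \(P_t\) gives
\[
 \|D_jP_th(x)\|\leq\tfrac12\bigl(P_tF(x)+P_tF(x^j)\bigr)=P_tF(x)-D_jP_tF(x).
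\]
Put \(v^\ell_j(x):=\rho(x)\one_{\{j\in J_\ell(x)\}}\). The remaining part of \eqref{eq:target} is then bounded in modulus by
\[
 \sum_{\ell\geq0}2^{-\ell}\int_0^{\tau_\ell}t^{1/p}\Bigl(\Bigl\langle P_tF,\sum_jv_j^\ell\Bigr\rangle-\langle\nabla P_tF,v^\ell\rangle\Bigr)\frac{\dd t}t .
\]
The bound for \(|J_\ell(x)|\) shows that the first term in the bracket contributes \(\lesssim\tau_\ell^{-1/p'}\|F\|_p\|\rho\|_{p'}\) to the \(\ell\)th integral. It also gives \(N_{\tau_\ell}(v^\ell)\lesssim\tau_\ell^{-1/p'}\|\rho\|_{p'}\), so by Lemma~\ref{lem:scalar} the second term satisfies the same estimate. Finally,
\[
 \sum_{\ell\geq0}2^{-\ell}\tau_\ell^{-1/p'}=\sum_{\ell\geq0}2^{-\ell(1-q/p')}<\infty .\qedhere
\]
\end{proof}

\begin{corollary}[The two-sided inequality]
Let \(X\) be a Banach function space and let \(1<p<\infty\). The following are equivalent:
\begin{enumerate}[\rm(1)]
\item \(\|\nabla f\|_p\) and \(\|W^{1/2}f\|_p\) are comparable, uniformly in \(d\) and \(f:\D^d\to X\);
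\item \(X\) satisfies \((\mathrm U_{1/2})\);
\item \(p\geq2\), and \(X\) is UMD and has type \(2\).
\end{enumerate}
For quotients of \(\ell^q\) with \(q>2\), assertion {\rm(2)} holds for all \(p\geq2\), but {\rm(1)} may fail.
\end{corollary}

\begin{proof}
UMD function spaces have finite cotype and hence property \((\alpha)\). Quotients of \(\ell^q\) are UMD with type \(2\) and property \((\alpha)\), as shown in Step~4 of the proof of Theorem~\ref{thm:lower}(3). All assertions now follow from Theorems~\ref{thm:lower} and~\ref{thm:upper}.
\end{proof}

\begin{remark}
For \(p=q\), the space \(X\) of Theorem~\ref{thm:lower}(3) satisfies \((\mathrm L_\beta)\) exactly when \(\beta\leq1/q\). Only the endpoint needs comment. The scalar case of Theorem~\ref{thm:upper}(3), Fubini's theorem and the Kahane--Khintchine inequalities give \((\mathrm U_{1/q'})\) at exponent \(q'\) for \(\ell^{q'}\), and hence for its subspace \(X^*\). The identity \(\langle W^{1/q}f,h\rangle=\langle\nabla f,\nabla W^{-1/q'}h\rangle\) then gives \((\mathrm L_{1/q})\) for \(X\).
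\end{remark}

\section*{AI disclosure statement}

This paper was written by Claude, an AI system developed by Anthropic. Its arguments have not been independently refereed.

\end{document}
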